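\documentclass[times,3p,authoryear]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vc}{\mathrm{vec}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cond}{\mathrm{cond}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\begin{frontmatter}
\title{Exact and minimax optimal testing of covariance separability for matrix elliptical data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a test of separability whose null distribution is known exactly throughout the matrix elliptical model, for every sample size and all dimensions $p_1,p_2$. No moments or densities are needed. Against elliptical alternatives with bounded condition number, the test detects departures of order $\sqrt{p_1p_2/n}$ in Frobenius norm, and no test has a better rate even for Gaussian data. If the Kronecker factors may be arbitrarily ill-conditioned, the further condition $n\gtrsim\max(p_1/p_2,p_2/p_1)$ is necessary and sufficient. We also show that the asymptotic test of Virta and Matsuda can be made valid in finite samples with no loss of asymptotic power.
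\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Consider an i.i.d.\ sample $X_1,\ldots,X_n$ of $p_1\times p_2$ matrices and write $p=p_1p_2$. A positive definite $p\times p$ matrix is \emph{separable} if it equals $\Sigma_2\otimes\Sigma_1$ for positive definite $\Sigma_1,\Sigma_2$ of orders $p_1,p_2$. We test separability, taking as the null hypothesis the matrix elliptical model $P(M,\Sigma_1,\Sigma_2,F)$,
\begin{align}\label{eq:model}
X=M+\Sigma_1^{1/2}Z\Sigma_2^{1/2},\qquad Z\sim F,\qquad O_1ZO_2^\top\sim Z\ \text{ for all orthogonal }O_1,O_2,
\end{align}
with all four parameters unknown. The covariance matrix of $\vc(X)$, when it exists, is proportional to $\Sigma_2\otimes\Sigma_1$. Since the model is closed under transposition, we assume $p_1\ge p_2\ge2$.

\citet{VM} compare the sample covariance matrix with its separable Gaussian fit through a statistic $t_n$, recalled in Section~\ref{sec:calibration}. Their main theorem states that, if $p_1,p_2$ are fixed and $F$ is continuous with finite fourth moments, then
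\begin{align}\label{eq:VM}
t_n\rightsquigarrow w_1\chi^2_{(p_1+2)(p_1-1)(p_2+2)(p_2-1)/4}+w_2\chi^2_{p_1p_2(p_1-1)(p_2-1)/4},\qquad n\to\infty,
\end{align}
with independent summands and weights determined by $F$. Our aim is to remove the limit, the restriction on the dimensions and the conditions on $F$. This calls for another statistic, as $t_n$ is undefined when $n\le p$.

The statistic is built by regressing some columns of each observation on the others. Let $N=\lfloor n/2\rfloor$ and $D_i=X_{2i}-X_{2i-1}$ for $i\le N$. Independently of the data, draw one Haar distributed $p_2\times p_2$ orthogonal matrix $V=(V_1,V_2)$, where $V_1$ has $k=\lceil p_2/3\rceil$ columns. With $P_U^\perp$ denoting the projection onto the orthogonal complement of the column space of $U$, put
\begin{align}\label{eq:xi}
U_i=D_iV_1,\qquad R_i=P_{U_i}^\perp D_iV_2,\qquad
\xi_i=\frac{\vc(R_i)\vc(U_i)^\top}{\|U_i\|_F(\|U_i\|_F^2+\|R_i\|_F^2)^{1/2}},
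\end{align}
and $\xi_i=0$ if $U_i=0$. Let $K$ be the $N\times N$ matrix with zero diagonal and $K_{ij}=\langle\xi_i,\xi_j\rangle$ for $i\ne j$. The test statistic and its $p$-value are
\begin{align*}
T_n=\sum_{i\ne j}K_{ij},\qquad \pi_n=2^{-N}\#\bigl\{s\in\{-1,1\}^N: s^\top Ks\ge T_n\bigr\}.
\end{align*}
Our first main result gives the null distribution. It uses only the left half of the invariance in \eqref{eq:model}.

\begin{theorem}\label{theo:null}
Let $n\ge4$ and $X=M+AZ$, where $M,A$ are fixed and $OZ\sim Z$ for all orthogonal $O$. This includes every model \eqref{eq:model}. Conditionally on the set of matrices $\{(s_is_jK_{ij}):s\in\{-1,1\}^N\}$, the statistic $T_n$ has the distribution of $s^\top Ks$ with $s$ uniform on $\{-1,1\}^N$. Hence $\Prob(\pi_n\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$, with equality if ties are broken at random. Moreover, $\pi_n\le\alpha$ whenever
\begin{align}\label{eq:closed}
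T_n>2\|K\|_F\sqrt{\log(1/\alpha)}+2\|K\|\log(1/\alpha).
\end{align}
\end{theorem}

Thus \eqref{eq:closed} is a level $\alpha$ test that needs no simulation of the null distribution. Forming $K$ takes $O(np_1p_2^2+n^2p)$ operations.

To describe the power, call $X$ \emph{elliptical with scatter} $\Sigma$ if $\vc(X)=\vc(M)+\Sigma^{1/2}y$, where $y$ is spherically distributed in $\mathbb{R}^p$ and $\Prob(y=0)=0$. The tails of $y$ are arbitrary. Let $\cond(\Sigma)=\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)$ and
\begin{align*}
\delta(\Sigma)=\inf_{\Sigma_1,\Sigma_2}\|\Sigma-\Sigma_2\otimes\Sigma_1\|_F/\lambda_{\min}(\Sigma).
\end{align*}
Denote by $\mathcal A(\kappa,\rho)$ the class of elliptical laws with $\cond(\Sigma)\le\kappa$ and $\delta(\Sigma)\ge\rho$. The second main result shows that exactness costs nothing in rate.

\begin{theorem}\label{theo:minimax}
Let $\kappa>1$ and $0<\alpha<\beta<1$. There are $c_0,C_0>0$, depending only on $\kappa,\alpha,\beta$, such that the following hold for all $n$ and all $p_1\ge p_2\ge2$.
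\begin{itemize}
\item[(i)] If $\rho^2\ge C_0p/n$, then \eqref{eq:closed} holds with probability at least $\beta$ under every law in $\mathcal A(\kappa,\rho)$.
\item[(ii)] If $\rho^2\le c_0p/n$, then every test that has level $\alpha$ at the standard matrix normal law has power less than $\beta$ at some Gaussian law in $\mathcal A(\kappa,\rho)$.
\end{itemize}
\end{theorem}

The test does not depend on $\kappa$, so for fixed dimensions it is consistent against every non-separable elliptical law. Theorem~\ref{theo:invariant} gives the corresponding result when the rows and columns undergo arbitrary unknown linear transformations. Theorem~\ref{theo:calibration} returns to $t_n$ and gives it a calibration that is valid for all $n$ and $F$ and agrees with \eqref{eq:VM} in the limit.

Separability has been tested under the following earlier assumptions. \citet{LZ} use the Gaussian likelihood ratio. \citet{Park} permute data to test sub-hypotheses on blocks of the covariance matrix. \citet{Kim} allow heavy tails but require $\vc(X)$ to be elliptical under the null, which excludes the matrix $t$-distribution. The closest high-dimensional works are \citet{SH} and \citet{MMR}, who test sphericity after separable whitening. Their Monte Carlo tests are exact when the distribution used for calibration is correctly specified. The angular test of \citet{MMR} is shown by simulation to be more robust to this choice. The same authors prove consistency against departures of order $\sqrt p$ when $p_1\asymp p_2\asymp\sqrt n$, for data generated from independent entries and under an assumption on the maximum likelihood estimator. In that regime Theorem~\ref{theo:minimax} detects elliptical departures of constant order. We know of no earlier test with guaranteed finite-sample level over all of \eqref{eq:model}, and of no earlier determination of the minimax rate.

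Relative to \eqref{eq:VM}, the gains are that (i) the null distribution is exact, (ii) $F$ is unrestricted, (iii) the dimensions are unrestricted, and (iv) the power is rate optimal. There are also limitations. The test depends on the random matrix $V$, and differencing halves the sample. We do not claim optimal constants, and for small matrices with light tails $t_n$ may well be more powerful than $T_n$. The power of $T_n$ is analysed only for elliptical alternatives, and we report no simulations.

Several ingredients are borrowed. Left-spherical matrices go back to \citet{Dawid} and were used for exact tests by \citet{Lauter}. Lemma~\ref{lem:symmetry} is a matrix form of a classical property of spherical vectors; see \citet{Eaton}. Once the $\xi_i$ are formed, $T_n$ is the mean statistic of \citet{CQ}. Normalized observations were used in it by \citet{WPL}, and sign changes by \citet{WX}. \citet{CM} found the rate $\sqrt{p/n}$ for the simple hypothesis $\Sigma=I$ with $p/n$ bounded, and our lower bound uses the same second moment method with a different prior.

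Section~\ref{sec:residuals} studies the matrices $\xi_i$, Section~\ref{sec:estimation} estimates the Kronecker factors, and Section~\ref{sec:tests} gives the two further tests. Proofs are in the appendix. We write $\|\cdot\|$ for the operator or Euclidean norm, $\langle\cdot,\cdot\rangle$ for the Frobenius inner product and $U^+$ for the pseudoinverse. A centered Gaussian matrix $G$ is \emph{$\kappa$-regular} if $I\preceq\mathrm{Cov}\{\vc(G)\}\preceq\kappa I$. Unless stated otherwise, $c,C$ are positive constants that depend only on $\kappa$ and may change between appearances.

\section{Residuals of spherical and elliptical matrices}\label{sec:residuals}

\subsection{Under the null hypothesis}

The residual in \eqref{eq:xi} is computed in the Euclidean metric, which need not match $\Sigma_1$. It is nevertheless symmetric.

\begin{lemma}\label{lem:symmetry}
Let $D=AZ$, where $OZ\sim Z$ for all orthogonal $O$. For fixed $V$, the matrices $U=DV_1$ and $R=P_U^\perp DV_2$ satisfy $(U,R)\sim(U,-R)$.
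\end{lemma}

\subsection{Under elliptical alternatives}

The difference of two independent elliptical matrices with scatter $\Sigma$ can be written as a positive random multiple of a centered Gaussian matrix with covariance $\Sigma$. Since $\xi_i$ is unchanged by positive scaling of $D_i$, it suffices to study Gaussian $D_i$.

Two things could hide non-separability: the projection $P_U^\perp$ and the split $V$. The next two lemmas show that each loses only a constant factor, whatever the dimensions.

\begin{lemma}\label{lem:residual}
Let $U=(u_1,\ldots,u_k)$ be a $\kappa$-regular $p_1\times k$ matrix and let $B_1,\ldots,B_k$ be $p_1\times p_1$ matrices of trace zero. Then
\begin{align*}
\E\Bigl\|P_U^\perp\sum_jB_ju_j\Bigr\|^2\ge c\sum_j\|B_j\|_F^2.
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:split}
For every $\eta\in(0,1)$ there is $c_\eta>0$, depending only on $\eta$, such that any finite family of $p_2\times p_2$ matrices $H_r$ of trace zero satisfies
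\begin{align*}
\Prob\Bigl(\sum_r\|V_2^\top H_rV_1\|_F^2\ge c_\eta\sum_r\|H_r\|_F^2\Bigr)\ge1-\eta.
\end{align*}
\end{lemma}

They lead to the moment bounds on which Theorem~\ref{theo:minimax}(i) rests.

\begin{theorem}\label{theo:moments}
Let the $D_i$ be independent centered Gaussian matrices with covariance $\Sigma$ and $\cond(\Sigma)\le\kappa$. Then
\begin{itemize}
\item[(i)] $\E(K_{12}^2\mid V)\le C/p^2$ for every $V$;
\item[(ii)] $\|\E(\xi_1\mid V)\|_F\ge c\sqrt{c_\eta}\,\delta(\Sigma)/p$ with probability at least $1-\eta$.
\end{itemize}
\end{theorem}

\section{Estimation of the Kronecker factors}\label{sec:estimation}

We now allow the scatter matrix
\begin{align}\label{eq:core}
\Sigma=(B\otimes A)\Gamma(B\otimes A)^\top,\qquad\cond(\Gamma)\le\kappa,
\end{align}
where $A,B$ are arbitrary invertible matrices. To apply Theorem~\ref{theo:minimax} we must undo $A$ and $B$ up to a constant factor in operator norm. For separable Gaussian data, \citet{FORW} analyse the maximum likelihood estimator through expansion properties of random matrices; see also \citet{HC} for tensors. We borrow the expansion idea. Our data are neither separable nor Gaussian, so we use the likelihood only to control most of the eigenvalues, and then correct the rest with fresh observations.

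Let $m=\lfloor n/16\rfloor$ and split the first $4m$ differences into four batches of size $m$. If $p_1\le\sqrt m$, let $\hat\Sigma_1$ and $\hat\Sigma_2$ be the estimators of \citet{Tyler} computed from the first columns and the first rows, respectively, of batch one. Otherwise proceed as follows.
\begin{enumerate}
\item Let $d_i$ consist of the first $\lfloor\sqrt m\rfloor$ entries of the first column of $D_i$. Compute Tyler's estimator $\hat\Lambda$ from the $d_i$ of batch one. Divide each $D_i$ in the other three batches by $(d_i^\top\hat\Lambda^{-1}d_i)^{1/2}$.
\item Let $D_i^\circ$ be the top $p_2\times p_2$ block of $D_i$. Choose positive definite $\Omega_1,\Omega_2$ of determinant one for which $\sum_i\tr(\Omega_1D_i^\circ\Omega_2D_i^{\circ\top})$ is at most twice its infimum, the sum being over the first 33 members of batch two.
\item Put $S=\sum_iD_i^{\circ\top}\Omega_1D_i^\circ$, summing over the next three members of batch two.
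\item Put $\hat\Sigma_1=\sum_iD_iS^{-1}D_i^\top$, summing over batch three, and $\hat\Sigma_2=\sum_iD_i^\top\hat\Sigma_1^{-1}D_i$, summing over batch four.
\end{enumerate}
If $m<36$, or if a required estimator or inverse does not exist, take both estimates to be identity matrices.

\begin{theorem}\label{theo:whitening}
For $\kappa>1$ and $\eta\in(0,1)$ there is $C_{\kappa,\eta}$ such that, if $X$ is elliptical with scatter \eqref{eq:core} and $n\ge C_{\kappa,\eta}\,p_1/p_2$, then with probability at least $1-\eta$,
\begin{align*}
\cond(A^\top\hat\Sigma_1^{-1}A)\le24\kappa\qquad\text{and}\qquad\cond(B^\top\hat\Sigma_2^{-1}B)\le24\kappa.
\end{align*}
\end{theorem}

\section{Further tests for separability}\label{sec:tests}

\subsection{Test based on whitened data}

The \emph{whitened test} applies \eqref{eq:closed} to the matrices $\hat\Sigma_1^{-1/2}D_i\hat\Sigma_2^{-1/2}$, $4m<i\le N$. Let $\mathcal A^*(\kappa,\rho)$ be the class of elliptical laws with scatter \eqref{eq:core} and $\delta(\Gamma)\ge\rho$. Like the null model, this class is invariant under invertible transformations of the rows and columns.

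\begin{theorem}\label{theo:invariant}
The whitened test has level $\alpha$ under the assumptions of Theorem~\ref{theo:null}. For $\kappa>1$ and $\alpha<\beta<1$ there is $C_0$, depending only on $\kappa,\alpha,\beta$, such that the following hold.
\begin{itemize}
\item[(i)] If $n\ge C_0(p/\rho^2+p_1/p_2)$, the whitened test has power at least $\beta$ under every law in $\mathcal A^*(\kappa,\rho)$.
\item[(ii)] Let $n\le p_1/(2p_2)$ and $\rho\le\sqrt p\,(\kappa-1)/\{3(\kappa+1)\}$. For every test that has level $\alpha$ at all matrix normal laws, the infimum of the power over the Gaussian laws in $\mathcal A^*(\kappa,\rho)$ is at most $\alpha$.
\end{itemize}
\end{theorem}

Note that $\delta(\Gamma)\le\kappa\sqrt p$ always, so (ii) covers departures of the largest possible order. For $\rho$ in the range of (ii), Theorems~\ref{theo:minimax} and~\ref{theo:invariant} determine the required sample size up to constants. It is $p/\rho^2$ over $\mathcal A(\kappa,\rho)$ and $p/\rho^2+p_1/p_2$ over $\mathcal A^*(\kappa,\rho)$.

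\subsection{Finite-sample calibration of $t_n$}\label{sec:calibration}

For positive definite $S$, let $\mathcal K(S)$ be the unique separable minimizer of $\Omega\mapsto\tr(\Omega^{-1}S)+\log|\Omega|$; see \citet{HMZ}. Let $\phi(S)=\sum_j(\lambda_j-1)^2$, where the $\lambda_j$ are the eigenvalues of $S^{-1}\mathcal K(S)$, rescaled to have product one. The statistic in \eqref{eq:VM} is $t_n=n\phi(S_n)$, where $S_n$ is the sample covariance matrix of the $\vc(X_i)$. We set $t_n=0$ if $S_n$ is singular.

For $\theta=(M,A,B)$ with $A,B$ invertible, let $Z_i(\theta)=A(X_i-M)B^\top$. These matrices give the same value of $t_n$ as the $X_i$. Let $t_n^*(\theta)$ be the statistic computed from $O_{i1}Z_i(\theta)O_{i2}^\top$, $i\le n$, with independent Haar orthogonal matrices $O_{i1},O_{i2}$. Let $\pi_n(\theta)$ be the conditional probability, given the data, that $t_n^*(\theta)\ge t_n$.

Following \citet{BB} and \citet{Dufour}, we maximize over a confidence set. Put $\epsilon_n^2=32\log\{8n(n+1)^{p+1}\}/n$. Let $\mathcal C_n$ be the set of $\theta$ for which the empirical distribution functions of $(u^\top Z_i(\theta)v)_{i\le n}$, as $u,v$ range over unit vectors, are all within $2\epsilon_n$ of each other in supremum norm. With $\sup\emptyset=0$, define
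\begin{align*}
\pi_n^*=\frac1n+\sup_{\theta\in\mathcal C_n}\pi_n(\theta).
\end{align*}

\begin{theorem}\label{theo:calibration}
Fix $p_1,p_2$.
\begin{itemize}
\item[(i)] Under \eqref{eq:model}, $\Prob(\pi_n^*\le\alpha)\le\alpha$ for all $n$, $\alpha$ and $F$.
\item[(ii)] Under the assumptions of \eqref{eq:VM}, $\pi_n^*-\{1-H_F(t_n)\}\to_P0$, where $H_F$ is the distribution function of the limit in \eqref{eq:VM}.
\item[(iii)] If $X$ has any law with finite fourth moments and a positive definite, non-separable covariance matrix, then $\pi_n^*\to_P0$.
\end{itemize}
\end{theorem}

By (ii), this test and that of \citet{VM} have the same limiting power under contiguous alternatives. Theorem~\ref{theo:calibration} shows what is possible in their setting; we do not propose $\pi_n^*$ as a practical algorithm.

\appendix
\section{Proofs of technical results}

\subsection{Gaussian preliminaries}

Multiplying a $\kappa$-regular matrix on the left by a matrix with orthonormal rows, or on the right by one with orthonormal columns, preserves $\kappa$-regularity.

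\begin{lemma}\label{lem:gauss}
Let $G$ be a $\kappa$-regular $a\times b$ matrix. Then
\begin{itemize}
\item[(i)] $\E\|G\|^r\le C_r\{\kappa(a+b)\}^{r/2}$ for $r\ge1$;
\item[(ii)] $\Prob(\|G\|_F\le t\sqrt{ab})\le(2t)^{ab}$ for $t>0$;
\item[(iii)] if $a\ge5b/2$, then $\Prob(\|G^+\|\ge5et/\sqrt a)\le t^{-a/5}$ for $t\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Adding a suitable independent centered Gaussian matrix to $G$ gives $\sqrt\kappa$ times a standard one, so (i) follows from the standard case by Jensen's inequality. For (ii), multiply the density bound $(2\pi)^{-ab/2}$ by the volume of the ball.

For (iii), write $G=G_0+G_1$ with $G_1$ standard Gaussian and independent of $G_0$. Let $O$ have $\nu=a-b$ orthonormal columns, orthogonal to those of $G_0$. Then $G'=O^\top G=O^\top G_1$ is a standard Gaussian $\nu\times b$ matrix and $\|G^+\|\le\|G'^+\|$. By \citet[Proposition~A.3]{HMT}, or by (ii) if $b=1$,
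\begin{align*}
\Prob\{\|G'^+\|\ge te\sqrt\nu/(\nu-b+1)\}\le t^{-(\nu-b+1)}.
\end{align*}
Finally, $\nu-b+1\ge a/5$.
\end{proof}

In particular, for $p_1\ge100$, a $\kappa$-regular matrix $U$ with $k$ columns and $p_1$ or $p_1-1$ rows satisfies
\begin{align}\label{eq:inverse}
\E\|U^+\|^{12}\le Cp_1^{-6}.
\end{align}
For a function $f$ of a $\kappa$-regular matrix we use Stein's identity and the Poincar\'e inequality $\|f-\E f\|_{L^r}\le C\|\nabla f\|_{L^r}$, $r\in\{2,6\}$; see \citet{Pisier}. At a matrix $U$ of full rank,
\begin{align}\label{eq:dP}
dP_U^\perp=-P_U^\perp\,dU\,U^+-(U^+)^\top dU^\top P_U^\perp,\qquad\|dP_U^\perp\|_F\le2\|U^+\|\,\|dU\|_F.
\end{align}
The rank-deficient matrices have codimension at least two, so almost every line parallel to a coordinate axis avoids them. With \eqref{eq:inverse}, this places the functions differentiated below in the required Sobolev spaces when $p_1\ge100$.

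\subsection{Proofs for Section \ref{sec:residuals}}

\begin{proof}[Proof of Lemma \ref{lem:symmetry}]
Let $Z_j=ZV_j$, let $H=I-2P_{Z_1}^\perp$ and define $g(Z)=HZ$. Then $g(OZ)=OHZ$ for orthogonal $O$. If $O$ is Haar and independent of $Z$, then $OH$ is Haar given $Z$, so
\begin{align*}
g(Z)\sim g(OZ)=OHZ\sim OZ\sim Z.
\end{align*}
The map $g$ fixes $Z_1$, and hence $U=AZ_1$, and changes the sign of $P_{Z_1}^\perp Z_2$. The columns of $A(I-P_{Z_1}^\perp)Z_2$ lie in the column space of $U$. Therefore $R=P_U^\perp AP_{Z_1}^\perp Z_2$, and $g$ changes the sign of $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:residual}]
Put $w=\sum_jB_ju_j$, $a=P_U^\perp w$, $\gamma=U^+w$, $b^2=\sum_j\|B_j\|_F^2$ and $\bar P=\E P_U^\perp$. First let $p_1\ge100$.

We claim that $\bar P\succeq cI$. For a unit vector $y$, let $z=U^\top y$ and let $U'$ be the $(p_1-1)\times k$ matrix of coordinates of $U$ in an orthonormal basis of $y^\perp$. The Sherman--Morrison formula gives $y^\top P_U^\perp y=1/(1+x)$, where $x=z^\top(U'^\top U')^{-1}z\le\|z\|^2\|U'^+\|^2$. By \eqref{eq:inverse}, $\E x\le Ck/p_1\le C$, and Jensen's inequality proves the claim.

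Let $u_j^+$ be the $j$th column of $(U^+)^\top$. By \eqref{eq:dP}, the Jacobian of $a$ with respect to $u_j$ is $J_j=P_U^\perp(B_j-\gamma_jI)-u_j^+a^\top$. Hence
\begin{align}\label{eq:jacobian}
\bar P\{B_j-(\E\gamma_j)I\}=\E J_j+\E(u_j^+a^\top)+\E\{(P_U^\perp-\bar P)\gamma_j\}.
\end{align}
As $B_j$ has trace zero, the left side has Frobenius norm at least $c\|B_j\|_F$. We bound the three terms on the right.

Write $\vc(U)=\Lambda^{1/2}g$ with $g$ standard normal and $\Lambda\succeq I$. Stein's identity gives $\E(ag^\top)=\E(J_1,\ldots,J_k)\Lambda^{1/2}$. By Bessel's inequality, $\sum_j\|\E J_j\|_F^2\le\E\|a\|^2$.

By the Cauchy--Schwarz inequality and \eqref{eq:inverse},
\begin{align*}
\sum_j\|\E(u_j^+a^\top)\|_F^2\le\E\|U^+\|_F^2\,\E\|a\|^2\le C\,\E\|a\|^2.
\end{align*}

For $\|Q\|_F=1$, the Poincar\'e inequality and \eqref{eq:dP} give $\Var\langle Q,P_U^\perp\rangle\le C/p_1$. Also $\E\|\gamma\|^2\le(\E\|U^+\|^4\,\E\|w\|^4)^{1/2}\le Cb^2/p_1$. Pairing the last term of \eqref{eq:jacobian} with the best $Q$ for each $j$, we get
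\begin{align*}
\sum_j\|\E\{(P_U^\perp-\bar P)\gamma_j\}\|_F^2\le Cb^2/p_1^2.
\end{align*}
Altogether $cb^2\le C\,\E\|a\|^2+Cb^2/p_1^2$. This proves the lemma when $p_1$ exceeds some $p_0(\kappa)$.

Finitely many pairs $(p_1,k)$ remain. The density of $U$ is at least $\kappa^{-p_1k/2}$ times the standard normal density. It thus suffices to show that, for standard normal $U$, the quadratic form $\E\|a\|^2$ vanishes only if all $B_j=0$. If it vanishes, then by continuity $\sum_jB_ju_j$ lies in the column space of every $U$ of full rank. Rescaling the columns separately shows that each $B_ju_j$ does too. Since $k<p_1$, the $k$-dimensional subspaces containing $u_j$ intersect in the line through $u_j$. So every vector is an eigenvector of $B_j$. Hence $B_j$ is scalar, and therefore zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Write $q=p_2$, assume $\sum_r\|H_r\|_F^2=1$, and let $f(V)=\sum_r\|V_2^\top H_rV_1\|_F^2\in[0,1]$. Let $v,v'$ be two distinct columns of $V$. If $\tr H=0$, then $\E(v^\top Hv)^2\le2\|H\|_F^2/\{q(q+2)\}$, so
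\begin{align*}
\E(v'^\top Hv)^2=\frac{\E\|Hv\|^2-\E(v^\top Hv)^2}{q-1}\ge\frac{\|H\|_F^2}{(q-1)(q+2)}.
\end{align*}
Since $k(q-k)\ge q^2/6$ and $(q-1)(q+2)\le9q^2/8$, we have $\E f\ge1/7$.

The function $f$ depends only on the column space of $V_1$, so we may take $V$ to be Haar on $SO(q)$. It is 4-Lipschitz in the Frobenius norm. Concentration on $SO(q)$ \citep[Theorem~5.17]{Meckes} gives $\Var f\le C/q$ with an absolute constant. Hence $\Prob(f<1/14)\le\eta$ for $q\ge q_0(\eta)$.

For each $q<q_0(\eta)$, the polynomial functions $f:SO(q)\to[0,1]$ of degree at most four with $\E f\ge1/7$ form a compact set. Each is a nonzero analytic function on a connected manifold, so $\Prob(f=0)=0$. If $f_j\to f$ uniformly and $t_j\to0$, then $\Prob(f_j\le t_j)\le\Prob(f\le t_j+\|f_j-f\|_\infty)\to0$. Thus $\Prob(f\le t)\to0$ as $t\to0$, uniformly over this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:moments}]
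Rescale so that $\lambda_{\min}(\Sigma)=1$, condition on $V$, and write $U=DV_1$, $W=DV_2$, $R=P_U^\perp W$ for a generic difference $D$. Note that $p\le3p_1k$.

(i) For $p_1<100$ the bound follows from $|K_{12}|\le1$. Let $p_1\ge100$ and fix a matrix $Q$. The function $\langle R,Q\rangle$ is odd in $D$, so it has mean zero. By \eqref{eq:dP} its gradient has norm at most $\|Q\|_F(1+2\|W\|\,\|U^+\|)$. The Poincar\'e inequality, Lemma~\ref{lem:gauss}(i) and \eqref{eq:inverse} give $\|\langle R,Q\rangle\|_{L^6}\le C\|Q\|_F$. Conditioning on $D_2$, we get $\|\langle R_1,R_2\rangle\|_{L^6}\le C\sqrt p$. The same bound holds for $\langle U_1,U_2\rangle$. Next, $\|U\|_F^{-2}\le\|U^+\|^2/k$ has $L^6$ norm at most $C/p$. Since
\begin{align*}
|K_{12}|\le|\langle R_1,R_2\rangle|\,|\langle U_1,U_2\rangle|\,\|U_1\|_F^{-2}\|U_2\|_F^{-2},
\end{align*}
H\"older's inequality yields $\|K_{12}\|_{L^2}\le C/p$.

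(ii) Let $\Sigma_{ij}=(V_i^\top\otimes I)\Sigma(V_j\otimes I)$ and $\Theta=\Sigma_{21}\Sigma_{11}^{-1}$. Then $\vc\,\E(W\mid U)=\Theta\,\vc(U)$ and $\|\Theta\|\le\kappa$. Subtracting from each $p_1\times p_1$ block of $\Theta$ its scalar part gives a matrix $\Theta^0=\Theta-b\otimes I$ with traceless blocks. We first show that
\begin{align}\label{eq:signal}
\|\E\xi\|_F\ge c\|\Theta^0\|_F/p.
\end{align}

Put $a=P_U^\perp\E(W\mid U)$ and $\zeta=R-a$. Given $U$, the matrix $\zeta$ is symmetrically distributed with $\E(\|\zeta\|_F^2\mid U)\le\kappa p$. The function $\psi(R)=(\|U\|_F^2+\|R\|_F^2)^{1/2}$ is even, and its Hessian is at least $\|U\|_F^2\psi(R)^{-3}I$. Since $\langle R,Ub^\top\rangle=0$, we have
\begin{align*}
\langle\xi,\Theta^0\rangle=\langle\xi,\Theta\rangle=\langle\nabla\psi(R),a\rangle/\|U\|_F.
\end{align*}
By the symmetry of $\zeta$, the Hessian bound and Jensen's inequality,
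\begin{align*}
\E\{\langle\nabla\psi(R),a\rangle\mid U\}
=\tfrac12\E\{\langle\nabla\psi(\zeta+a)-\nabla\psi(\zeta-a),a\rangle\mid U\}
\ge\frac{\|a\|_F^2\|U\|_F^2}{(\|U\|_F^2+2\|a\|_F^2+2\kappa p)^{3/2}}.
\end{align*}
Write $\vc(U)=r\Sigma_{11}^{1/2}\omega$, where $r^2\sim\chi^2_{p_1k}$ is independent of the unit vector $\omega$. Then $r\le\|U\|_F\le\sqrt\kappa\,r$, $\|a\|_F\le\kappa\|U\|_F$, and $a/r$ is a function of $\omega$. Therefore
\begin{align*}
\langle\E\xi,\Theta^0\rangle\ge c\,\E\frac{r^3}{(r^2+p)^{3/2}}\;\E\frac{\|a\|_F^2}{r^2}
\ge c\,\frac{\E\|a\|_F^2}{p_1k}\ge c\,\frac{\|\Theta^0\|_F^2}{p}.
\end{align*}
The last step applies Lemma~\ref{lem:residual} to each column of $a$, which is unchanged when $\Theta$ is replaced by $\Theta^0$. This proves \eqref{eq:signal}.

It remains to compare $\Theta^0$ with $\delta(\Sigma)$. Let $\Psi$ be the $p_2\times p_2$ matrix of the traces of the $p_1\times p_1$ blocks of $\Sigma$, divided by $p_1$. Then $I\preceq\Psi\preceq\kappa I$. Put $\Psi_{ij}=V_i^\top\Psi V_j$, $b_0=\Psi_{21}\Psi_{11}^{-1}$ and $L(x)=\Sigma_{21}-(x\otimes I)\Sigma_{11}$. We have $\|L(b)\|_F=\|\Theta^0\Sigma_{11}\|_F\le\kappa\|\Theta^0\|_F$. The scalar parts of the blocks of $L(b)$ form the matrix $\{(b_0-b)\Psi_{11}\}\otimes I$, so $\|(b_0-b)\otimes I\|_F\le\|L(b)\|_F$. Consequently
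\begin{align*}
\|L(b_0)\|_F\le(1+\kappa)\|L(b)\|_F\le2\kappa^2\|\Theta^0\|_F.
\end{align*}
Multiplying on the right by $\Psi V$ verifies that $V_2^\top-b_0V_1^\top=(\Psi_{22}-b_0\Psi_{12})V_2^\top\Psi^{-1}$. The Schur complement here is at least $I$. Thus, with $H=(\Psi^{-1}\otimes I)\Sigma$,
\begin{align}\label{eq:offdiag}
\|(V_2^\top\otimes I)H(V_1\otimes I)\|_F\le\|L(b_0)\|_F\le2\kappa^2\|\Theta^0\|_F.
\end{align}
Expand $H=\sum_{i,j}H_{ij}\otimes e_ie_j^\top$. Let $\Phi_{ij}=\tr(H_{ij})/p_2$ and $H_{ij}^0=H_{ij}-\Phi_{ij}I$. The matrix $\Phi$ is positive definite, being the average of the diagonal blocks of $(\Psi^{-1/2}\otimes I)\Sigma(\Psi^{-1/2}\otimes I)$. Hence
\begin{align*}
\delta(\Sigma)^2\le\|\Sigma-\Psi\otimes\Phi\|_F^2\le\kappa^2\|H-I\otimes\Phi\|_F^2=\kappa^2\sum_{i,j}\|H_{ij}^0\|_F^2.
\end{align*}
The square of the left side of \eqref{eq:offdiag} is $\sum_{i,j}\|V_2^\top H_{ij}^0V_1\|_F^2$, and the $H_{ij}^0$ do not depend on $V$. Lemma~\ref{lem:split} and \eqref{eq:signal} complete the proof.
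\end{proof}

\subsection{Proofs for Section \ref{sec:intro}}

\begin{proof}[Proof of Theorem \ref{theo:null}]
We have $D_i=A(Z_{2i}-Z_{2i-1})$, and the law of the difference is invariant under left multiplication by orthogonal matrices. By Lemma~\ref{lem:symmetry}, the $\xi_i$ are independent and symmetric given $V$. Hence $K\sim(s_is_jK_{ij})$ for every sign vector $s$. So $K$ is conditionally uniform on its orbit, which gives the null distribution and the claims on the level.

For \eqref{eq:closed}, fix $K\ne0$; the case $K=0$ is trivial. The form $s^\top Ks$ is affine in each $s_i$, and $\cosh x\le e^{x^2/2}$. Replacing the signs by standard normal variables $g_i$ one at a time therefore increases the moment generating function. As $\tr K=0$,
\begin{align*}
\log\E e^{\lambda s^\top Ks}\le\log\E e^{\lambda g^\top Kg}\le\frac{\lambda^2\|K\|_F^2}{1-2\lambda\|K\|},\qquad0<\lambda<\frac1{2\|K\|}.
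\end{align*}
Chernoff's bound, optimized as in \citet{LM}, shows that $s^\top Ks$ exceeds the right side of \eqref{eq:closed} with probability at most $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:minimax}]
(i) We show that the power is at least $\beta$ once $N\rho^2/p$ is large enough. Since $\delta(\Sigma)^2\le\kappa^2p$, we may assume $N\ge2$. Let $\eta=(1-\beta)/3$ and condition on a $V$ for which Theorem~\ref{theo:moments}(ii) holds. Let $\sigma=C/p$ be the bound on $\|K_{12}\|_{L^2}$ from Theorem~\ref{theo:moments}(i), and put $\mu=\E\xi_1$. Then
\begin{align*}
\lambda:=N\|\mu\|_F^2/\sigma\ge c\,c_\eta N\rho^2/p.
\end{align*}
The second moment operator of $\xi_1$ has Hilbert--Schmidt norm $\|K_{12}\|_{L^2}$, so $\Var\langle\xi_1,\mu\rangle\le\sigma\|\mu\|_F^2$. The variance formula for $U$-statistics now gives
\begin{align*}
\E T_n\ge N\sigma\lambda/2,\qquad\Var T_n\le N^2\sigma^2(2+4\lambda),\qquad\E\|K\|_F^2\le N^2\sigma^2.
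\end{align*}
With conditional probability at least $1-2\eta$, we therefore have both $T_n\ge N\sigma\{\lambda/2-\sqrt{(2+4\lambda)/\eta}\}$ and $\|K\|\le\|K\|_F\le N\sigma/\sqrt\eta$. For large $\lambda$ these imply \eqref{eq:closed}.

(ii) Let $h=p_1\lfloor p_2/2\rfloor\ge p/3$ and $\epsilon^2=x/n$, where $0<x\le\min\{1/2,(\kappa-1)^2/(\kappa+1)^2\}$. For an $h\times h$ orthogonal matrix $O$, define the $p\times p$ matrices
\begin{align*}
\Delta_O=\begin{pmatrix}0&O&0\\O^\top&0&0\\0&0&0\end{pmatrix},\qquad\Sigma_O=I+\epsilon\Delta_O,
\end{align*}
so that $\cond(\Sigma_O)\le\kappa$. Let $O_{ij}$ be the $p_1\times p_1$ blocks of $O$, and let $\mathcal G$ be the set where $\sum_{i,j}(\tr O_{ij})^2/p_1\le h/2$. Under Haar measure this sum has mean $h/p_1^2\le h/4$, so $\Prob(\mathcal G)\ge1/2$.

Let $O\in\mathcal G$. The blocks of $\Delta_O$ then have total Frobenius distance at least $\sqrt h$ from the scalar matrices. Let $d=\|\Sigma_O-\Sigma_2\otimes\Sigma_1\|_F$ and let $\varphi$ be the angle between $\Sigma_1$ and $I$. The diagonal blocks show that $\sqrt p\sin\varphi\le d$. The off-diagonal blocks show that the blocks of $\epsilon\Delta_O$ have total distance at most $d$ from the multiples of $\Sigma_1$. The projections onto the spans of $\Sigma_1$ and $I$ differ by $\sin\varphi$ in operator norm. Hence
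\begin{align*}
\epsilon\sqrt h\le d+\epsilon\|\Delta_O\|_F\sin\varphi\le2d,
\end{align*}
and so $\delta(\Sigma_O)^2\ge xp/(12n)$.

Let $L_O$ be the likelihood ratio of $n$ observations from $N(0,\Sigma_O)$ against $N(0,I)$. A Gaussian integral gives, under the latter law,
\begin{align*}
\ell(O,O'):=\E(L_OL_{O'})=\det(I-\epsilon^2\Delta_O\Delta_{O'})^{-n/2}=\det(I-\epsilon^2OO'^\top)^{-n}.
\end{align*}
We use two facts from invariant theory \citep{Weyl}. By the Molien--Weyl formula, for Haar $O$ and $0\le t<1$, the quantity $m_j(t)=\E\det(I-tO)^{-j}$ is the generating function of the dimensions of the spaces of homogeneous orthogonally invariant polynomials in $j$ vectors of $\mathbb{R}^h$. These invariants are generated by the $j(j+1)/2$ inner products. It follows that $1\le m_j(t)\le(1-t^2)^{-j(j+1)/2}$. For independent Haar $O,O'$ we obtain
\begin{align*}
\E(\ell-1)^2=m_{2n}(\epsilon^2)-2m_n(\epsilon^2)+1\le(1-x^2/n^2)^{-n(2n+1)}-1\le e^{6x^2}-1.
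\end{align*}
Mix the alternatives over Haar measure conditioned on $\mathcal G$. The chi-squared divergence of the mixture from the null is $\E(\ell-1\mid O,O'\in\mathcal G)\le2(e^{6x^2}-1)^{1/2}$. For small $x$ the total variation distance is therefore less than $\beta-\alpha$. The claim follows with $c_0=x/12$.
\end{proof}

\subsection{Proof for Section \ref{sec:estimation}}

\begin{proof}[Proof of Theorem \ref{theo:whitening}]
Here constants may also depend on $\eta$. We use a bounded number of events, each of which can be given probability as close to one as desired by the choice of constants. Write $q=p_2$ and $D_i=\tau_iAY_iB^\top$, where $\tau_i>0$ and the $Y_i$ are independent and $\kappa$-regular.

\emph{Step 1.} By \citet[Theorem~1.1]{FM}, Tyler's estimator $\hat\Lambda$ from $m$ centered elliptical vectors with scatter $\Lambda$ in dimension $r$ satisfies $\cond(\Lambda^{1/2}\hat\Lambda^{-1}\Lambda^{1/2})\le2$ with probability at least $1-\exp(-cm/\log^2r)$, provided that $m\ge Cr\log^2r$. This applies whenever $2\le r\le\sqrt m$ and $m$ is large. The first column of $D_i$ has scatter $A\Lambda'A^\top$ with $\cond(\Lambda')\le\kappa$, and similarly for the first row. This settles the case $p_1\le\sqrt m$.

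Otherwise let $r=\lfloor\sqrt m\rfloor$ and write $d_i=\tau_i\Lambda^{1/2}g_i$ with $g_i$ standard normal in $\mathbb{R}^r$. With probability at least $1-8me^{-cr}$, all $\|g_i\|^2/r$ with $i\le4m$ lie in $[1/2,2]$. After the division in Step 1 we may thus assume $1\le\tau_i^2\le8$, since a common scale factor is irrelevant. The $\tau_i$ enter below only through these bounds.

\emph{Step 2.} We have $D_i^\circ=\tau_iA_\circ Y_i^\circ B^\top$, with $A_\circ$ invertible and the $Y_i^\circ$ independent $\kappa$-regular $q\times q$ matrices. By Lemma~\ref{lem:gauss}(i), we may assume $\|Y_i^\circ\|\le L\sqrt q$ for the 36 matrices used, where $L\geq1$ is a constant. Number them from 1 to 36.

Call $(a,b)\in\{1,\ldots,q\}^2$ admissible if $a+b=q+1$ or $\min(a,b)\ge q/16$. Then $a(q-a)+b(q-b)\le32ab$ and $q\min(a,b)\le16ab$. We claim that, for a small constant $t$ and with high probability,
\begin{align}\label{eq:expansion}
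\sum_{i=1}^{33}\|P_1Y_i^\circ P_2\|_F^2\ge t^2ab
\end{align}
for all orthogonal projections $P_1,P_2$ whose ranks $(a,b)$ are admissible.

The projections of rank $a$ have an $\epsilon$-net in operator norm of size at most $(C/\epsilon)^{a(q-a)}$ \citep{Szarek}. Moving $P_1,P_2$ to net points changes $P_1Y_i^\circ P_2$ by two matrices, each of norm at most $\epsilon L\sqrt q$ and rank at most $2\min(a,b)$. The square root of the left side of \eqref{eq:expansion} thus changes by at most $65\epsilon L\sqrt{ab}$. Take $\epsilon=t/(65L)$. If \eqref{eq:expansion} fails, this square root is at most $2t\sqrt{ab}$ for some pair of net points. For a fixed pair, that has probability at most $t^{33ab}$ by Lemma~\ref{lem:gauss}(ii). The total failure probability is at most $\sum_{a,b\ge1}\{(CL/t)^{32}t^{33}\}^{ab}$, which tends to zero with $t$. This proves the claim.

Let $\tilde\Omega_1,\tilde\Omega_2$ be $A_\circ^\top\Omega_1A_\circ$ and $B^\top\Omega_2B$, rescaled to have determinant one. Let $h_1\ge\cdots\ge h_q$ and $g_1\ge\cdots\ge g_q$ be the logarithms of their eigenvalues. Comparison with the pair for which $\tilde\Omega_1=\tilde\Omega_2=I$ gives
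\begin{align*}
\sum_{i=1}^{33}\tr(\tilde\Omega_1Y_i^\circ\tilde\Omega_2Y_i^{\circ\top})\le16\sum_{i=1}^{33}\|Y_i^\circ\|_F^2\le Cq^2.
\end{align*}
Applying \eqref{eq:expansion} to the leading eigenspaces, we find $C_1\ge0$ such that
\begin{align*}
h_a+g_b\le C_1+\log(q/a)+\log(q/b)\qquad\text{for all admissible }(a,b).
\end{align*}
The numbers $x_b=h_{q+1-b}+g_b$ sum to zero. Since $\sum_{a\le q}\log(q/a)\le q$, their positive parts sum to at most $(C_1+2)q$, and hence so do their negative parts. Let $u=\lceil q/16\rceil$. Some $b\in\{u,\ldots,2u-1\}$ then has $x_b\ge-16(C_1+2)$. As $(u,b)$ is admissible,
\begin{align}\label{eq:bulk}
h_u-h_{q+2-2u}\le h_u-h_{q+1-b}=(h_u+g_b)-x_b\le C.
\end{align}

\emph{Step 3.} Put $\lambda=\exp(h_{q+2-2u})$. By \eqref{eq:bulk}, more than $7q/8$ eigenvalues of $\tilde\Omega_1$ are at least $\lambda$, and fewer than $q/16$ exceed $C\lambda$. The matrix $B^{-1}SB^{-\top}$ is proportional to $\tilde S=\sum_{i=34}^{36}\tau_i^2Y_i^{\circ\top}\tilde\Omega_1Y_i^\circ$, and these three $Y_i^\circ$ are independent of $\tilde\Omega_1$. Take their coordinates in the leading $q+2-2u$ eigenvectors of $\tilde\Omega_1$ and stack the results. This gives a $\kappa$-regular matrix with $q$ columns and more than $5q/2$ rows. By Lemma~\ref{lem:gauss}(iii), $\tilde S\succeq c\lambda qI$ with high probability. On the other hand, $\tilde S$ is at most $C\lambda qI$ plus a matrix of rank less than $3q/16$. So at least half of its eigenvalues are within a constant factor of the smallest, and $\Omega=B^\top S^{-1}B$ satisfies $\tr\,\Omega\ge cq\|\Omega\|$.

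\emph{Step 4.} Condition on $\Omega$ and let $Q=\sum_iY_i\Omega Y_i^\top$, summed over batch three. Then $m\,\tr(\Omega)I\preceq\E Q\preceq\kappa m\,\tr(\Omega)I$. For a unit vector $y$, the variable $y^\top Qy$ is a weighted sum of independent $\chi^2_1$ variables with weights at most $\kappa\|\Omega\|$. By Bernstein's inequality it deviates from its mean by more than $m\,\tr(\Omega)/4$ with probability at most $2e^{-cmq}$. A $1/4$-net of the sphere with $9^{p_1}$ points gives $\|Q-\E Q\|\le m\,\tr(\Omega)/2$ with high probability once $mq\ge Cp_1$. Since $Q\preceq A^{-1}\hat\Sigma_1A^{-\top}\preceq8Q$, we get
\begin{align*}
\cond(A^\top\hat\Sigma_1^{-1}A)\le8(2\kappa+1)\le24\kappa.
\end{align*}
The same argument for the transposes in batch four, with $\Omega=A^\top\hat\Sigma_1^{-1}A$, bounds $\cond(B^\top\hat\Sigma_2^{-1}B)$. It requires only $mp_1\ge Cp_2$.
\end{proof}

\subsection{Proofs for Section \ref{sec:tests}}

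\begin{proof}[Proof of Theorem \ref{theo:invariant}]
Condition on the four batches. Under the null, the remaining whitened differences are independent and satisfy the hypothesis of Lemma~\ref{lem:symmetry}. The level follows as in Theorem~\ref{theo:null}.

(i) For large $n$, at least $n/8$ differences remain. Their scatter is $G\Gamma G^\top$, where $G=(\hat\Sigma_2^{-1/2}B)\otimes(\hat\Sigma_1^{-1/2}A)$. On the event of Theorem~\ref{theo:whitening}, $\cond(G^\top G)\le\kappa_1:=(24\kappa)^2$. Congruence by $G$ preserves the set of separable matrices, so $\cond(G\Gamma G^\top)\le\kappa_1\kappa$ and $\delta(G\Gamma G^\top)\ge\rho/\kappa_1$. Take $\eta=(1-\beta)/2$ in Theorem~\ref{theo:whitening}, and apply the proof of Theorem~\ref{theo:minimax}(i) with power $(1+\beta)/2$.

(ii) Let $a=\lfloor p_1/2\rfloor\ge np_2$. Let $Y$ have independent centered normal entries of variance one, except that those lying in both the last $p_1-a$ rows and the last $\lfloor p_2/2\rfloor$ columns have variance $\kappa$. Call its covariance $\Gamma$. The diagonal of a separable matrix, arranged as a $p_1\times p_2$ array, has rank one. Hence $\delta(\Gamma)$ is at least the second singular value of the array of variances. Each of the two groups of rows contains at least a third of the rows, and likewise for the columns. Therefore
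\begin{align*}
\delta(\Gamma)\ge\frac{\sqrt p}{3}\,\lambda_{\min}\begin{pmatrix}1&1\\1&\kappa\end{pmatrix}\ge\frac{\sqrt p}3\,\frac{\kappa-1}{\kappa+1}\ge\rho.
\end{align*}
Let $X_i=O\,\mathrm{diag}(I_a,\epsilon I_{p_1-a})Y_i$, with one Haar orthogonal $O$ common to all $i$. This is a mixture of Gaussian laws in $\mathcal A^*(\kappa,\rho)$. With standard Gaussian $Y_i$ it is instead a mixture of matrix normal laws.

In both cases the law of $\mathbf X=(X_1,\ldots,X_n)$ is obtained from that of $\mathbf X^\top\mathbf X$ by the same Markov kernel. Moreover $\mathbf X^\top\mathbf X=W_0+\epsilon^2W_1$, where $W_0$ is standard Wishart of order $np_2$ with $a$ degrees of freedom, and $W_1$ is independent of $W_0$. As $a\ge np_2$, the matrix $W_0$ has a density. By continuity of translation in $L^1$, the law of $\mathbf X^\top\mathbf X$ converges in total variation to that of $W_0$ as $\epsilon\to0$. So the distance between the two mixtures tends to zero, which proves the claim.
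\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:calibration}]
Probabilities involving the supremum are read as outer probabilities. In (i) and (ii) we may assume by equivariance that $X=Z$, so that the true parameter is $\theta_0=(0,I,I)$.

(i) The sets $\{X:u^\top A(X-M)B^\top v\le x\}$ are half-spaces. By the Vapnik--Chervonenkis inequality \citep[Theorem~12.5]{DGL}, the empirical and true probabilities of all half-spaces differ by at most $\epsilon_n$, except with probability $8(n+1)^{p+1}e^{-n\epsilon_n^2/32}=1/n$. All $u^\top Zv$ have the same law, so $\Prob(\theta_0\notin\mathcal C_n)\le1/n$. Also $\pi_n(\theta_0)$ is a valid randomization $p$-value. For $\alpha\ge1/n$ this gives $\Prob(\pi_n^*\le\alpha)\le1/n+(\alpha-1/n)$, and for $\alpha<1/n$ the test never rejects.

We need two facts for the other parts. First, $\phi$ is scale invariant, and
\begin{align}\label{eq:phi}
\phi(I+\Delta)=\|\Pi\Delta\|_F^2+O(\|\Delta\|^3),
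\end{align}
where $\Pi$ projects symmetric matrices onto the orthogonal complement of $\{\Delta_2\otimes I+I\otimes\Delta_1\}$. Indeed, $\mathcal K(I+\Delta)\to I$ as $\Delta\to0$ by coercivity, and the Hessian of its objective at $I$ is the Frobenius metric. The implicit function theorem gives $\mathcal K(I+\Delta)=I+\Delta-\Pi\Delta+O(\|\Delta\|^2)$, and $\tr(\Pi\Delta)=0$.

Second, let $z_i=\vc Z_i(\theta)$ and $\bar\sigma=\sum_i\|z_i\|^2/(np)$. Let $z_i^*$ be the rotated vectors, $S_n^*$ their sample covariance matrix and $\E^*$ expectation given the data. Then $\E^*z_i^*=0$ and $\E^*z_i^*z_i^{*\top}=\|z_i\|^2I/p$, so
\begin{align*}
\E^*\|S_n^*-\bar\sigma I\|_F\le\Bigl(n^{-2}\sum_i\|z_i\|^4\Bigr)^{1/2}+p\bar\sigma/n.
\end{align*}
Each $z_i$ is the image of $(\vc(X_i),1)$ under the same linear map. In (ii) and (iii) the latter vector has finite fourth moments and a positive definite second moment matrix. Almost surely, then, $n^{-1}\sum_i\|z_i\|^4=O(\bar\sigma^2)$ uniformly in $\theta$. Thus $S_n^*/\bar\sigma-I$ is of order $n^{-1/2}$ in conditional probability, and $t_n^*(\theta)$ is conditionally tight, both uniformly in $\theta$.

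(iii) The separable matrices are closed among the positive definite ones, so $\liminf\phi(S_n)>0$ almost surely. Hence $t_n\to\infty$ and $\sup_\theta\pi_n(\theta)\to0$.

(ii) Fix a realization on which the strong laws used here hold, including the uniform law over half-spaces. Take any $\theta_n=(M_n,A_n,B_n)\in\mathcal C_n$. Multiplying $A_n$ or $B_n$ on the left by a scalar or an orthogonal matrix affects neither $\pi_n(\theta_n)$ nor membership in $\mathcal C_n$. So we may take both to be positive definite with norm one. The laws of
\begin{align*}
\|A_nu\|\,\|B_nv\|\,z_{11}-u^\top A_nM_nB_nv,\qquad\|u\|=\|v\|=1,
\end{align*}
are then within Kolmogorov distance $o(1)$ of each other. Take $u,v$ to be leading eigenvectors and compare $u$ with $-u$. This shows that the corresponding shift tends to zero, so all these laws converge to that of $z_{11}$. The convergence of types theorem yields $\theta_n\to\theta_0$.

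The matrices $\Pi(z_i^*z_i^{*\top})$ are conditionally independent and centered. Their average covariance is the empirical mean of a fixed quartic polynomial in $z_i$, and converges to the covariance of $\Pi\{\vc(Z)\vc(Z)^\top\}$. Lindeberg's condition holds because $\|z_i\|=O(1+\|X_i\|_F)$ uniformly in $i$. Also $\bar\sigma\to\E z_{11}^2$, and the sample mean contributes only $O(1/n)$ to $S_n^*$ in probability. Hence $\sqrt n\,\Pi S_n^*/\bar\sigma$ has conditionally the same Gaussian limit as $\sqrt n\,\Pi S_n/\E z_{11}^2$ has unconditionally. By \eqref{eq:phi} and \eqref{eq:VM}, the conditional distribution function of $t_n^*(\theta_n)$ converges to $H_F$, uniformly since $H_F$ is continuous. The sequence $\theta_n$ was arbitrary and $\Prob(\mathcal C_n\ne\emptyset)\to1$, which proves (ii).
\end{proof}

\end{document}
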